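# A short proof of convergence for the renormalized quasilinear generalized KPZ equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailleul, Hoshino and Kusuoka proved that the solutions of a renormalized quasilinear generalized KPZ equation converge, in the full subcritical regime, whenever the associated BPHZ model converges. We give a shorter proof, with the same assumption and the same counterterm. Subtracting one paraproduct from the solution leaves a function to which the classical $L^q$ theory of linear parabolic equations applies. The algebra reduces to one identity between formal series.

**Contents.** 1. Introduction – 2. The setting – 3. Local expansions – 4. The renormalized equation – A. Appendix

## 1 – Introduction

Let $\mathbf T=\mathbf R/\mathbf Z$. This note deals with the quasilinear generalized KPZ equation

$$\big(\partial_t-a(u)\partial_x^2\big)u=f(u)\xi+g(u)(\partial_xu)^2$$

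on $\mathbf T$, started from $u_0\in C^\alpha(\mathbf T)$. The noise $\xi$ has parabolic regularity $\alpha_0-2$, where $0<\alpha<\alpha_0<1$. Spacetime white noise corresponds to $\alpha_0$ just below $1/2$. A solution is at best $\alpha_0$-Hölder, so none of the three products in the equation is defined. Regularity structures [H] and paracontrolled calculus [GIP] handle such products by comparing the solution locally with renormalized functionals of the noise.

Quasilinear equations were first treated for $\alpha_0>2/3$ by Otto & Weber [OW], Furlan & Gubinelli [FG] and Bailleul, Debussche & Hofmanová [BDH]. Gerencsér & Hairer [GH] built a solution theory for all $\alpha_0>0$, and Bruned, Gerencsér & Nadeem [BGN] obtained local counterterms in the white noise regime. Otto, Sauer, Smith & Weber [OSSW] proved a priori bounds for additive noise in the full subcritical regime. The result we reprove is due to Bailleul, Hoshino & Kusuoka [BHK]. It assumes the convergence of a model. For that separate probabilistic question with variable coefficients, see Broux, Singh & Steele [BSS].

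As in [BHK], fix a reference function $v$ close to $u_0$ and put

$$b=a(v),\qquad L=\partial_t-b\,\partial_x^2 .$$

A regularized noise $\xi^\varepsilon$ and a renormalization character $\ell^\varepsilon$ define a model ${\sf M}^\varepsilon$ over $L$. The renormalized equation is

$$\big(\partial_t-a(u)\partial_x^2\big)u=H^\varepsilon(z,u,\partial_xu),\qquad u(0)=u_0, \tag{1.1}$$

where

$$H^\varepsilon(z,u,\partial_xu)=f(u)\xi^\varepsilon+g(u)(\partial_xu)^2+\sum_{\tau\in\mathbb B_-}\ell^\varepsilon(z,\tau)\,F_\tau(u,\partial_xu,b,\partial_xb).$$

The infinite set of trees $\mathbb B_-$ is that of [BHK], and $F_\tau$ is their $\mathfrak F_v[\tau]/S(\tau)$. Section 2 defines these objects and the solution space $\mathscr S_T$. It also states Assumption 1, which says that ${\sf M}^\varepsilon$ converges in a norm with some growth factor $m$.

**1 – Theorem.** *Let $\alpha_0$ be irrational, let $N=\lfloor 2/\alpha_0\rfloor$, and let $a,f,g$ be of class $C^{N+1}$ with $a>0$. Suppose that $v$ satisfies (2.1) and that Assumption 1 holds. There is $\delta>0$, depending only on $m,\alpha,\alpha_0,\inf b$ and $\|b\|_{C^\alpha}$, with the following property. If*

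$$\|a(u_0)-b(0,\cdot)\|_\infty\le\delta, \tag{1.2}$$

*then for every $\Lambda>0$ there is a deterministic time $T=T(\Lambda)>0$ such that:*

*(a) If $\|{\sf M}^\varepsilon\|\le\Lambda$, then (1.1) has a unique solution $u^\varepsilon\in\mathscr S_T$, and the series in (1.1) converges absolutely on $(0,T]\times\mathbf T$.*

*(b) If also $\|{\sf M}^{\varepsilon'}\|\le\Lambda$, then $\|u^\varepsilon-u^{\varepsilon'}\|_\infty\le\|{\sf M}^\varepsilon-{\sf M}^{\varepsilon'}\|$.*

*Consequently there is a random time $t_0>0$ such that $u^\varepsilon$ exists on $[0,t_0]$ with probability tending to one, and converges in probability in $C([0,t_0]\times\mathbf T)$. If $\sup_\varepsilon\|{\sf M}^\varepsilon\|<\infty$ almost surely, one can choose $t_0$ so that every $u^\varepsilon$ exists on $[0,t_0]$.*

This contains Theorem 1 of [BHK]. Their closeness condition on $v$ implies (2.1) and (1.2), and (1.2) is automatic for $v=e^{t\partial_x^2}u_0$. They too take $\alpha_0$ irrational in their construction and fix $m$ before $\delta$. We need one derivative of $f$ and $g$ fewer than they do. Their hypothesis $a\in C^1_b$ has to be read together with the smoothness required of $f$ and $g$, because the counterterm contains $a''$ as soon as $\alpha_0<2/3$.

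The proof estimates the solution of (1.1) directly. To each point $z$ we attach the tree expansion $V_z$ of $u$, and we show two things.

- At the point $z$ itself, $V_z$ solves (1.1) up to a harmless error.
- At distance $\lambda$, two expansions differ by an affine function plus $O(\lambda^{2+\kappa})$, for some $\kappa>0$.

By the second fact, a paraproduct glues the $V_z$ into one function $\Psi$ whose second derivatives at $z$ are close to those of $V_z$. By the first fact,

$$\big(\partial_t-a(u)\partial_x^2\big)(u-\Psi)=O(t^{\alpha/2-1})$$

uniformly in $\varepsilon$. This is a classical linear problem. We need no space of modelled distributions, reconstruction operator, multilevel Schauder theorem, $\star$ product or heat kernel estimate, and no result proved in [BHK].

Several ideas come from earlier work. Describing $u$ by its value and one generalized derivative, and freezing $a(u)$ at the base point, follow [OW, OSSW]. Broux, Otto & Steele [BOS] base a solution theory for $\Phi^4$ on a priori estimates. Proposition 5 is a form of the coherence property of [BCCH] and of Bruned's composition rule for B-series [Br2]. The function $\Psi$ is a paraproduct in the spirit of [GIP, FG], built with the mollifier factorization used by Caravenna & Zambotti [CZ].

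***Organization of the work –*** Section 2 recalls the objects in the statement and proves the algebraic identity. Section 3 compares local expansions and constructs $\Psi$. Section 4 brings in the equation and proves Theorem 1. Appendix A proves a qualitative bound at fixed $\varepsilon$, which is used to justify operations on series.

***Notations –*** For $z=(t,x)$ we write $r=\sqrt t$, $\|z\|=|t|^{1/2}+|x|$ and $Q_\lambda(z)=[t-\lambda^2,t]\times[x-\lambda,x+\lambda]$. Hölder norms are parabolic. The symbol $\partial^k$ stands for one of $1,\partial_x,\partial_x^2,\partial_t$, of orders $|k|=0,1,2,2$, and $D^2=(\partial_t,\partial_x^2)$. An *affine* function is a time-independent affine function of the space variable. We set

$${\sf T}_zh=h-h(z)-\partial_xh(z)(\cdot-x).$$

Constants in $\lesssim$ may depend on the fixed data and on $\Lambda$, but not otherwise on the model, nor on $T$. In an estimate indexed by a tree, they may grow polynomially with its number of edges. Constants written $C_{\sf M}$ may depend on the model in any way.

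## 2 – The setting

### 2.1 – Function spaces

We assume that $v\in C^\alpha(\mathbf R\times\mathbf T)$ and that, for all small $0<t<t'$,

$$r|\partial_xv|+r^2|D^2v|\lesssim r^\alpha,\qquad |\partial_xv(t',x)-\partial_xv(t,x)|\lesssim r^{\alpha-2}|t'-t|^{1/2}. \tag{2.1}$$

It follows that, for $s\le1/2$ and $z'\in Q_{sr}(z)$,

$$r|\partial_xb(z)|\lesssim r^\alpha,\qquad r|\partial_xb(z')-\partial_xb(z)|\lesssim s,\qquad |{\sf T}_zb(z')|\lesssim s^2. \tag{2.2}$$

Fix the exponents

$$\eta=\alpha/2,\qquad\gamma=2-\eta,\qquad q=12/\alpha,\qquad\text{so that } 3/q=\eta/2 .$$

For $T\le1$ put $\|F\|_T=\|r^{2-\alpha}F\|_{L^q((0,T)\times\mathbf T)}$. Let $\mathscr S_T$ be the space of functions $h$ with $\|D^2h\|_T<\infty$. It contains every classical solution with the natural bound $|D^2h|\lesssim r^{\alpha-2}$. We use three classical facts about linear equations.

**(L1)** *Embedding* [LSU, Lemma II.3.3]. On a unit cylinder, $\|h\|_{L^q}+\|D^2h\|_{L^q}$ controls the Hölder norms of $h$ and $\partial_xh$ of some positive order. It also controls $\sup_{z,w}|{\sf T}_zh(w)|/\|w-z\|^{2-3/q}$.

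**(L2)** *Interior estimate* [LSU, §IV.10]. One has

$$\|D^2h\|_{L^q(Q_1(z))}\le C\big(\|Lh\|_{L^q(Q_2(z))}+\|h\|_{L^q(Q_2(z))}\big),$$

where $C$ depends only on $\alpha$, $\inf b$ and $\|b\|_{C^\alpha}$.

**(L3)** *Maximal regularity.* If $\|F\|_T<\infty$, there is a unique $h\in\mathscr S_T$ with $(\partial_t-a(u_0)\partial_x^2)h=F$ and $h(0)=h_0\in C^\alpha$. It satisfies $\|D^2h\|_T\lesssim\|F\|_T+\|h_0\|_{C^\alpha}$.

For $h_0=0$, the unweighted form of (L3) is in [LSU, §IV.9]. Prüss & Simonett [PS] show that maximal $L^q$ regularity persists under the weight $t^{1-\mu}$ when $1/q<\mu\le1$, and we take $\mu=\alpha/2$. For general $h_0$, subtract $e^{t\partial_x^2}h_0$.

For $0<s\le1/2$ define

$$[h]_{z,s}=|h(z)|+r|\partial_xh(z)|+s^{-\gamma}\sup_{Q_{sr}(z)}|{\sf T}_zh| .$$

**2 – Lemma.** *If $h\in\mathscr S_T$ and $h(0)=u_0$, then*

$$[h-u_0(x)]_{z,s}\lesssim r^{3\eta/2}\big(1+\|D^2h\|_T\big).$$

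*The third term of the bracket obeys this bound with an extra factor $s^{\eta/2}$.*

*Proof –* Hölder's inequality in time gives $\|h(t)-u_0\|_{L^q(\mathbf T)}\lesssim r^{\alpha-2/q}\|D^2h\|_T$. So on $Q=Q_{r/2}(z)$,

$$\|h-u_0(x)\|_{L^q(Q)}+r^2\|D^2h\|_{L^q(Q)}\lesssim r^\alpha\big(1+\|D^2h\|_T\big).$$

Rescale $Q$ to unit size, which costs $r^{-3/q}$, and apply (L1). ▷

### 2.2 – Trees and their coefficients

A *tree* is a commutative product

$$\tau=X^j\zeta\prod_iI_{n_i}\tau_i,\qquad \zeta\in\{\Xi,\mathbf 1\},\quad j,n_i\in\mathbf N,$$

where the $\tau_i$ are trees, with the convention $I_nX^j=0$. We view $X^j\zeta$ as the root and $I_n$ as an edge of order $n$. A *branch* is a subtree lying above an edge. The homogeneity is additive, with $|X|=1$, $|\Xi|=\alpha_0-2$ and $|I_n\tau|=|\tau|+2-n$. We write $\deg\tau=|\tau|+2$, and $e(\tau)$ and $\nu(\tau)$ for the numbers of edges and of noises $\Xi$.

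A tree *conforms* if $\sum n_i=0$ at each node of type $\Xi$ and $\sum n_i\le2$ at each node of type $\mathbf 1$. The set $\mathbb B_-$ consists of the conforming trees with $|\tau|<0$. The symbol $I_n^p$ of [BHK] is our $I_nI_2^p$. Their time monomials and time derivatives play no role at negative homogeneity, so we omit them.

Give a node the *weight* $j-\sum n_i$ if it has type $\Xi$, and $j+2-\sum n_i$ if it has type $\mathbf 1$. In a conforming tree the weights are nonnegative. If $d(\tau)$ is their sum, then

$$\deg\tau=\nu(\tau)\alpha_0+d(\tau).$$

A node is *idle* if it has type $\mathbf 1$, carries no $X$, and has a single outgoing edge, of order $2$.

The coproduct $\triangle$ of [BHZ] is the multiplicative map with

$$\triangle X=X\otimes\mathbf 1+\mathbf 1\otimes X,\qquad\triangle\Xi=\Xi\otimes\mathbf 1,\qquad\triangle I_n\tau=(I_n\otimes{\rm id})\triangle\tau+\sum_{j\ge0}\frac{X^j}{j!}\otimes I_{n+j}\tau .$$

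It is coassociative. We write $\triangle\tau=\sum_\sigma\sigma\otimes\tau/\sigma$. The linear combination $\tau/\sigma$ has homogeneity $|\tau|-|\sigma|$, and its trees have $e(\tau)-e(\sigma)$ edges.

**3 – Lemma.** *(a) If $\tau\in\mathbb B_-$, then $d(\tau)\le1$, $\nu(\tau)\geq 1$ and $\nu(\tau)+d(\tau)\le N$. Its branches lie in $\mathbb B_-$, and it has at most $2N$ non-idle nodes. The number of trees in $\mathbb B_-$ with $e$ edges grows polynomially in $e$.*

*(b) For $\tau\in\mathbb B_-$, the part of $\triangle\tau$ with left factor in $\mathbb B_-$ is a sum of polynomially many (in $e(\tau)$) terms $\sigma\otimes X^j\prod I_{n_i}\tau_i$. In each term the $\tau_i$ are disjoint branches of $\tau$, $\sum n_i\le1$, and $j+\sum\deg\tau_i\le\deg\tau$.*

*Proof –* (a) The first claims follow from $\nu\alpha_0+d<2$ and the nonnegativity of the weights. Every leaf is a noise, so fewer than $\nu$ nodes have several children. Any other non-idle node is a noise or has positive weight. Thus $\mathbb B_-$ is obtained from finitely many trees by inserting chains of idle nodes.

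(b) A term of $\triangle\tau$ is obtained by cutting off at most $N$ disjoint branches, raising the orders of the cut edges, and distributing the powers of $X$. A cut edge of final order $n$ adds $n$ to the weight of its lower node in $\sigma$. Hence $\sum n_i\le d(\sigma)\le1$, which leaves polynomially many choices. The last inequality holds because the weights are nonnegative. ▷

Let $J=({\sf u}^{(n)},{\sf b}^{(n)})_{n\ge0}$ be variables standing for the space derivatives of $u$ and $b$. Let ${\sf d}$ be the derivation sending ${\sf u}^{(n)}$ to ${\sf u}^{(n+1)}$ and ${\sf b}^{(n)}$ to ${\sf b}^{(n+1)}$. Set

$$F_\Xi=f({\sf u}),\qquad F_{\mathbf 1}=g({\sf u})({\sf u}')^2+(a({\sf u})-{\sf b})\,{\sf u}'' .$$

For $\tau=X^j\zeta\prod_i(I_{n_i}\tau_i)^{k_i}$ with distinct pairs $(n_i,\tau_i)$, set

$$F_\tau=\frac1{j!}\Big({\sf d}^j\prod_i\partial_{{\sf u}^{(n_i)}}^{k_i}F_\zeta\Big)\prod_i\frac{F_{\tau_i}^{k_i}}{k_i!}. \tag{2.3}$$

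This vanishes unless $\tau$ conforms. In [BHK], $F_{\mathbf 1}$ has an extra term $c\,{\sf u}$. It does not contribute on $\mathbb B_-$, where each node of type $\mathbf 1$ has an outgoing edge of positive order. For $\delta>0$ let

$$\mathcal O=\big\{({\sf u},{\sf b}):\ |{\sf u}|\le\|u_0\|_\infty+1,\ |a({\sf u})-{\sf b}|\le2\delta\big\}.$$

**4 – Lemma.** *Let $\tau\in\mathbb B_-$. If $d(\tau)=0$, then $F_\tau=\phi_\tau({\sf u},{\sf b})$. If $d(\tau)=1$, then $F_\tau={\sf u}'\phi_\tau({\sf u},{\sf b})+{\sf b}'\psi_\tau({\sf u},{\sf b})$. On $\mathcal O$, the derivatives of $\phi_\tau$ and $\psi_\tau$ of orders $0$ to $N+2-\nu(\tau)-d(\tau)$ are $\lesssim(2\delta)^{e(\tau)}$.*

*Proof –* By (2.3), $F_\tau$ is a product over the nodes, times a constant at most $1$. Give ${\sf u}^{(n)}$ and ${\sf b}^{(n)}$ the weight $n$. Then the factor of a node is homogeneous, with the weight of that node. It involves at most $\nu+d-1$ derivatives of $a,f,g$. Each idle node contributes $a({\sf u})-{\sf b}$, and there are at most $2N$ other nodes. ▷

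For the next statement take $a,f,g$ to be polynomials, and let $J$ have entries in a commutative algebra. Consider the formal series, indexed by all trees,

$$W=\sum_\tau F_\tau(J)\,\tau,\qquad U_n=\sum_j{\sf u}^{(n+j)}\frac{X^j}{j!}+I_nW,\qquad B_n=\sum_j{\sf b}^{(n+j)}\frac{X^j}{j!}.$$

By Taylor's formula, (2.3) says exactly that

$$W=f(U_0)\,\Xi+g(U_0)\,U_1^2+(a(U_0)-B_0)\,U_2 . \tag{2.4}$$

The coefficient of a tree on the right involves only coefficients of $W$ on trees with fewer edges. So $W$ is the only solution of (2.4).

**5 – Proposition.** *For real $J$ and every tree $\sigma$,*

$$\sum_\tau F_\tau(J)\,\tau/\sigma=F_\sigma\big((U_n,B_n)_{n\ge0}\big).$$

*Proof –* The definition of $\triangle$ gives

$$\triangle U_n=\sum_j\frac{X^j}{j!}\otimes U_{n+j}+(I_n\otimes{\rm id})\triangle W,\qquad\triangle B_n=\sum_j\frac{X^j}{j!}\otimes B_{n+j}.$$

Apply the multiplicative map $\triangle$ to (2.4). Regard $\triangle W$ as a series in its left factor, with coefficients in the algebra of series of trees with root type $\mathbf 1$. It then solves (2.4) with $J$ replaced by $(U_n,B_n)_n$. Uniqueness gives the claim. ▷

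Our uses of (2.4) and Proposition 5 involve only derivatives of $a,f,g$ of order at most $N$ at a single point ${\sf u}$. They therefore apply to $C^{N+1}$ functions, which we replace by their Taylor polynomials at that point.

### 2.3 – Models

Let $\mathcal Q_\theta$ be the semigroup generated by $L(\partial_t+\partial_x^2)-c$, for a large constant $c$ (see [Fr, Chapter 9]). The integration operator of [BHK] is

$$K=-\int_0^1(\partial_t+\partial_x^2)\mathcal Q_\theta\,d\theta.$$

Since $L(\partial_t+\partial_x^2)\mathcal Q_\theta=(\partial_\theta+c)\mathcal Q_\theta$, we have

$$LK={\rm Id}-E,\qquad E=\mathcal Q_1+c\int_0^1\mathcal Q_\theta\,d\theta . \tag{2.5}$$

Apart from linearity and spatial periodicity, this is the only property of $K$ that we use.

Fix $m\ge1$ and drop the index $\varepsilon$. A *character* is a family of continuous functions $\ell(\cdot,\tau)$ on $\mathbf R\times\mathbf T$, for $\tau\in\mathbb B_-$, with $|\ell(\cdot,\tau)|\le C_{\sf M}m^{e(\tau)}$. It vanishes on the trees of the form $I_n\tau$ or $X\tau$. Its model is given by the following recursion [Br1, BB], written here in recentred form.

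- $\Pi_z^\times$ is multiplicative, with $\Pi_z^\times X=\cdot-x$, $\Pi_z^\times\Xi=\xi$ and $\Pi_z^\times I_n\tau=\partial_x^nY_z^\tau$.
- For $\tau\in\mathbb B_-$,

$$\Pi_z\tau=\Pi_z^\times\tau+\sum_{\sigma\in\mathbb B_-}\ell(\cdot,\sigma)\,\Pi_z^\times(\tau/\sigma). \tag{2.6}$$

- $Y_z^\tau$ is $K\Pi_z\tau$ minus its spatial Taylor polynomial at $z$ of degree less than $\deg\tau$.

As in [BHK], the recursion is understood classically. The functions $\Pi_z\tau$ are locally Hölder with polynomial growth, so that $D^2Y_z^\tau$ is continuous. No bound on these Hölder norms is assumed.

The model also contains multiplicative functionals ${\sf g}={\sf g}_{z'z}$, with ${\sf g}(X)=x'-x$ and ${\sf g}(I_n\tau)=0$ for $n>\deg\tau$. They are characterized by

$$\Pi_z\tau=\sum_{\sigma\in\mathbb B_-}{\sf g}(\tau/\sigma)\,\Pi_{z'}\sigma,\qquad Y_z^\tau={\sf g}(I_0\tau)+{\sf g}(I_1\tau)(\cdot-x')+\sum_{\sigma\in\mathbb B_-}{\sf g}(\tau/\sigma)\,Y_{z'}^\sigma . \tag{2.7}$$

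These are the algebraic axioms of a model, and they follow by induction. If they hold for the branches of $\tau$, then $\Pi_z^\times=(\Pi_{z'}^\times\otimes{\sf g})\triangle$ on the trees appearing in (2.6). Coassociativity gives the first identity. Applying $K$ gives the second, whose affine part defines ${\sf g}(I_n\tau)$. Note that $Y_z^\tau(z')={\sf g}_{z'z}(I_0\tau)$.

The norm of ${\sf M}=(\Pi,{\sf g})$ is the best constant in

$$|\mathcal Q_\theta\Pi_z\tau(z)|\le\|{\sf M}\|\,m^{e(\tau)}\theta^{|\tau|/4},\qquad|{\sf g}_{z'z}(I_n\tau)|\le\|{\sf M}\|\,m^{e(\tau)}\|z'-z\|^{\deg\tau-n},$$

over all $z,z'$, $\theta\in(0,1]$, $\tau\in\mathbb B_-$ and $n<\deg\tau$. The norm of a difference of models is defined in the same way.

**Assumption 1.** *For some $m\ge1$, the models ${\sf M}^\varepsilon$ of $(\xi^\varepsilon,\ell^\varepsilon)$ converge in probability in this norm.*

This is implied by Assumption 1 of [BHK], whose weights $m^{|\mathfrak p|}$ are at most $m^{e(\tau)}$. If $\|{\sf M}\|\le\Lambda$, then Lemma 3 and $|\tau|>-2$ give

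$$|Y_z^\tau(w)|\lesssim m^{e(\tau)}\|w-z\|^{\deg\tau},\qquad|E\Pi_z\tau(z)|\lesssim m^{e(\tau)},\qquad|{\sf g}_{z'z}(\tau/\sigma)|\lesssim m^{e(\tau)-e(\sigma)}\|z'-z\|^{|\tau|-|\sigma|}. \tag{2.8}$$

By (2.7), each $\partial^kY_z^\tau(w)$ is then jointly continuous in $(z,w)$. To differentiate infinite series we need the following lemma, proved in Appendix A.

**6 – Lemma.** *There is $m_1\ge m$, depending only on $m,\alpha,\alpha_0,\inf b$ and $\|b\|_{C^\alpha}$, with the following property. For each model of finite norm and each bounded set, there is a function $\Theta\in L^q$, with values in $[0,\infty]$, such that for $z,w$ in that set and $\tau\in\mathbb B_-$,*

$$|\partial_xY_z^\tau(w)|\le C_{\sf M}\,m_1^{e(\tau)},\qquad|D^2Y_z^\tau(w)|\le m_1^{e(\tau)}\,\Theta(w).$$

**We fix $\delta=1/(4m_1)$.** By Lemmas 3 and 4, the series over trees below are then dominated by a multiple of $\sum_e(1+e)^C2^{-e}$. This justifies all their rearrangements.

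## 3 – Local expansions

### 3.1 – Two models at once

One choice of norm gives bounds and stability together. Take two models of norm at most $\Lambda$, and any $\rho>0$ at least as large as their distance. From now on each quantity depending on the model or on $u$ is a pair $y=(y^1,y^2)$. Operations act componentwise, and

$$|y|=\max(|y^1|,|y^2|)+|y^1-y^2|/\rho .$$

This is the usual device for divided differences. The norm is submultiplicative, and a real number, seen as a diagonal pair, keeps its absolute value. The bounds defining $\|{\sf M}\|$ hold for pairs with constant $\Lambda+1$, so (2.8) holds too. Linear estimates extend to pairs when applied to $y^1$, $y^2$ and $y^1-y^2$.

For nonlinear functions, the mean value theorem gives $|\phi(y)|\lesssim\|\phi\|_{C^1}$ when $|y|\lesssim1$. Taylor's formula with integral remainder then gives

$$\Big|\phi(y+h)-\sum_{i<l}\frac{\phi^{(i)}(y)h^i}{i!}\Big|\lesssim\|\phi\|_{C^{l+1}}|h|^l\qquad\text{for }|y|,|h|\lesssim1. \tag{3.1}$$

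Here the norms of $\phi$ are taken on a convex set containing both components of $y$ and $y+h$. Thus pairs can be estimated like real numbers, at the cost of one derivative. Constants in $\lesssim$ do not depend on $\rho$, whereas $C_{\sf M}$ may.

### 3.2 – Change of base point

Let $u\in\mathscr S_T$ satisfy $u(0)=u_0$, and let $(u,b)$ take its values in $\mathcal O$. No equation is assumed in this section. Define

$$p(z)=\partial_xu(z)-\sum_{\deg\tau<1}\phi_\tau(u(z),b(z))\,\partial_xY_z^\tau(z),$$

$$J_z=\big(u(z),p(z),b(z),\partial_xb(z)\big),\qquad V_z=\sum_{\tau\in\mathbb B_-}F_\tau(J_z)\,Y_z^\tau .$$

We regard $J_z$ as a jet whose higher entries vanish. Since $\partial_xY_z^\tau(z)=0$ for $\deg\tau>1$, we have $V_z(z)=0$ and $\partial_xu(z)=p(z)+\partial_xV_z(z)$. Put

$$R_z={\sf T}_z(u-V_z)=u-u(z)-p(z)(\cdot-x)-V_z,$$

$$\mathcal N(T)=\sup_{0<t\le T,\ x\in\mathbf T,\ 0<s\le1/2}\ r^{-\eta}\,[u-u_0(x)-V_z]_{z,s}.$$

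**7 – Lemma.** *The function $T'\mapsto\mathcal N(T')$ is continuous on $(0,T]$ and tends to $0$ at $0$.*

*Proof –* Here constants may depend on $u$ and on the models. Lemmas 2, 4 and 6 give $|\partial_xV_z(z)|\le C$ and $\|D^2V_z\|_{L^q(Q_1(z))}\le C/r$. By (L1), $|{\sf T}_zV_z|\le Cr^{-1}(sr)^{\gamma+\eta/2}$ on $Q_{sr}(z)$. Together with Lemma 2, this bounds the quantity under the supremum by $Cr^{\eta/2}$, and its third term by $C(rs)^{\eta/2}$. That quantity therefore extends continuously to the compact set $\{0\le t\le T,\ 0\le s\le1/2\}$, and it vanishes at $t=0$. ▷

**For the rest of this section we assume $\mathcal N(T)\le1$, with $T$ small in terms of $\Lambda$ and the fixed data.** In particular,

$$|u(z)-u_0(x)|+r|p(z)|\le r^\eta,\qquad|R_z|\le s^\gamma\ \text{ on }Q_{sr}(z). \tag{3.2}$$

For $\tau\in\mathbb B_-$ and $s\le1$ we have

$$|F_\tau(J_z)|\lesssim(2\delta)^{e(\tau)}r^{-d(\tau)},\qquad r^{-d(\tau)}(sr)^{\deg\tau}\le r^{\alpha_0}s^{\deg\tau}. \tag{3.3}$$

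Hence $|V_z|\lesssim\lambda^{\alpha_0}$ on $Q_\lambda(z)$ for $\lambda\le r$.

Since $\gamma+\alpha_0>2$, we can fix $\kappa>0$ such that $2+\kappa\le\gamma+\alpha_0$ and the interval $(2,2+\kappa)$ contains no point of $\alpha_0\mathbf N+\mathbf N$.

**8 – Proposition.** *Let $\lambda=sr$ with $s\le1/4$, and let $z'\in Q_\lambda(z)$. There is an affine function $P$ such that, for all $\mu\le\lambda$,*

$$|V_{z'}-V_z-P|\lesssim r^{\alpha_0}s^{2+\kappa}(\mu/\lambda)^{\alpha_0}\quad\text{on }Q_\mu(z').$$

*Proof –* **Step 1: re-expansion.** Let ${\sf g}={\sf g}_{z'z}$, extended by ${\sf g}(I_n\tau)=0$ for $\tau\notin\mathbb B_-$. Form the series $U_n,B_n$ from $J_z$, and put

$$J^*=\big(u^*,p^*,b^*,\partial_xb(z)\big)={\sf g}(U_0,U_1,B_0,B_1).$$

By (2.7),

$$u(z)+p(z)(\cdot-x)+V_z=u^*+p^*(\cdot-x')+\sum_{\sigma\in\mathbb B_-}c_\sigma Y_{z'}^\sigma,\qquad c_\sigma=\sum_{\tau\in\mathbb B_-}F_\tau(J_z)\,{\sf g}(\tau/\sigma). \tag{3.4}$$

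The increments $u^*-u(z)$, $b^*-b(z)$ and $r(p^*-p(z))$ are finite sums of homogeneous parts. By (2.2), (3.2) and (3.3), a part of homogeneity $\beta$ is $O(s^\beta)$. For the first two increments $\beta\ge\alpha_0$. Moreover $(u^*,b^*)$ and the values of $(u,b)$ at $z$ and $z'$ lie in a ball of radius $O(r^\eta)$ around $(u_0(x),b(0,x))$. By (1.2), this ball lies in the interior of $\mathcal O$ when $T$ is small.

Fix $\sigma\in\mathbb B_-$ and write $e,\nu,d$ for $e(\sigma),\nu(\sigma),d(\sigma)$. The condition $|\tau|<0$ is equivalent to $|\tau/\sigma|<2-\deg\sigma$. So by Proposition 5, $c_\sigma$ is the sum of the terms of homogeneity less than $2-\deg\sigma$ in the Taylor expansion of $F_\sigma(J^*)$ at $J_z$.

Apply (3.1) to $\phi_\sigma$ and $\psi_\sigma$ with $l=N+1-\nu-d$, as Lemma 4 allows. The remainder carries the factor $s^{l\alpha_0}$, and

$$l\alpha_0+\deg\sigma\ge(N+1)\alpha_0\ge2+\kappa.$$

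Any other term omitted from $c_\sigma$ has a homogeneity $\beta$ with $\beta+\deg\sigma\ge2$. This sum lies in $\alpha_0\mathbf N+\mathbf N$ and is irrational, so it is at least $2+\kappa$. Therefore

$$|F_\sigma(J^*)-c_\sigma|\lesssim(2\delta)^er^{-d}s^{2+\kappa-\deg\sigma}. \tag{3.5}$$

**Step 2: comparison of $J^*$ with $J_{z'}$.** Evaluating (3.4) at $z'$ gives $u(z')-u^*=R_z(z')=O(s^\gamma)$. Also $b(z')-b^*={\sf T}_zb(z')=O(s^2)$. Put $\Delta=p(z')-p^*$. Then (2.2), Lemma 4 and (3.1) give

$$|F_\sigma(J_{z'})-F_\sigma(J^*)|\lesssim(2\delta)^e\,r^{-d}s^{-d}\big(s^\gamma+\lambda|\Delta|\big). \tag{3.6}$$

Let $Z=\sum_\sigma(F_\sigma(J_{z'})-c_\sigma)Y_{z'}^\sigma$. On $Q_\mu(z')$ we have $|Y_{z'}^\sigma|\lesssim m^e\lambda^{\deg\sigma}(\mu/\lambda)^{\alpha_0}$. Combine this with (3.3), (3.5), (3.6) and $\deg\sigma-d\ge\alpha_0$ to get

$$|Z|\lesssim r^{\alpha_0}\big(s^{2+\kappa}+s^{\alpha_0}\lambda|\Delta|\big)(\mu/\lambda)^{\alpha_0}\quad\text{on }Q_\mu(z'). \tag{3.7}$$

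**Step 3: the bound on $\Delta$.** By (3.4), $V_{z'}-V_z-Z$ is affine and

$$R_z-R_{z'}=R_z(z')+\Delta\,(\cdot-x')+Z.$$

Evaluate this at $(t',x'+\lambda)$. By (3.2) and (3.7), $\lambda|\Delta|\lesssim s^\gamma+r^{\alpha_0}\lambda|\Delta|$. So $\lambda|\Delta|\lesssim s^\gamma$ for small $T$. Inserting this in (3.7) finishes the proof. ▷

### 3.3 – A paraproduct

**9 – Proposition.** *There is $\Psi\in\mathscr S_T$ with $\Psi(0)=0$ such that*

$$[\Psi-V_z]_{z,s}\lesssim r^{\alpha_0}\ \text{ for all }z,s,\qquad|D^2\Psi(z)-D^2V_z(z)|\lesssim r^{\alpha_0-2}\ \text{ for almost all }z.$$

*Proof –* **Construction.** Let $\varphi$ be smooth, even in $x$, of integral $1$ and supported in $[0,1]\times[-1,1]$. Put

$$\lambda_j=2^{-j},\qquad\varphi_j(t,x)=8^j\varphi(4^jt,2^jx),\qquad\varphi_j^\pm=\varphi_{j+1}\pm\varphi_j,\qquad\omega_j=\varphi_j*\varphi_j .$$

Then $\varphi_j^+*\varphi_j^-=\omega_{j+1}-\omega_j$, and convolution with $\varphi_j^-$ kills affine functions. Let $\chi$ be smooth, equal to $0$ below $64$ and to $1$ above $128$. Put $\chi_j(t)=\chi(4^jt)$, which vanishes unless $\lambda_j<r/8$. Define

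$$\Psi=\sum_{j\ge0}\chi_j\;\varphi_j^+*G_j,\qquad G_j(z')=(\varphi_j^-*V_{z'})(z').$$

The $j$-th term is spatially periodic and $O(\lambda_j^{\alpha_0})$. So the series converges uniformly and $|\Psi|\lesssim r^{\alpha_0}$.

Fix $z$ and work on $Q_{r/8}(z)$, where only the indices with $\lambda_j<r/8$ contribute. Let $\Psi_i$ be the sum over $j<i$. For large $i$, summation by parts gives

$$\Psi_i=\omega_i*V_z+\sum_{j<i}(A_j-A_j'), \tag{3.8}$$

where

$$A_j=\chi_j\,\varphi_j^+*\big(G_j-\varphi_j^-*V_z\big),\qquad A_j'=(\chi_j-\chi_{j-1})\,\omega_j*V_z .$$

**Bounds on the terms.** Only boundedly many $A_j'$ are nonzero, and for these $\lambda_j$ is comparable to $r$. Hence $|\partial^kA_j'|\lesssim r^{\alpha_0-|k|}$.

Next, $(G_j-\varphi_j^-*V_z)(z')=\big(\varphi_j^-*(V_{z'}-V_z)\big)(z')$. Let $0\le\lambda\le r/8$, and apply Proposition 8 at distance $\lambda+\lambda_j$ with $\mu=\lambda_j$. Derivatives of $A_j$ fall on $\chi_j$ or $\varphi_j^+$, so

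$$|\partial^kA_j|\lesssim r^{\alpha_0}\lambda_j^{-|k|}\Big(\frac{\lambda+\lambda_j}{r}\Big)^{2+\kappa}\Big(\frac{\lambda_j}{\lambda+\lambda_j}\Big)^{\alpha_0}\quad\text{on }Q_\lambda(z). \tag{3.9}$$

Taking $\lambda=0$ and using $\kappa>0$, we obtain

$$\sum_j|\partial^k(A_j-A_j')(z)|\lesssim r^{\alpha_0-|k|},\qquad|k|\le2 . \tag{3.10}$$

**Derivatives of $\Psi$.** Differentiate (3.8) at $z$ and let $i\to\infty$. The function $z\mapsto(\omega_i*\partial^kV_z)(z)$ converges to $z\mapsto\partial^kV_z(z)$, locally uniformly in $t>0$ for $|k|\le1$ and locally in $L^q$ for $|k|=2$. Indeed, each tree converges locally uniformly by joint continuity, and Lemma 6 controls the tail of the series over trees. Therefore

$$\partial^k\Psi(z)-\partial^kV_z(z)=\sum_j\partial^k(A_j-A_j')(z),$$

everywhere for $|k|\le1$ and almost everywhere for $|k|=2$. With (3.10), this proves the claim on $D^2\Psi$ and bounds the first two terms of the bracket. Since $|D^2V_z(z)|\le C_{\sf M}\Theta(z)/r$, it also shows that $\Psi\in\mathscr S_T$.

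**The Taylor remainder.** Let $\lambda=sr$ with $s\le1/8$. On $Q_\lambda(z)$ we have ${\sf T}_z(\Psi-V_z)=\sum_j{\sf T}_z(A_j-A_j')$. The terms $A_j'$ contribute $O(r^{\alpha_0}s^2)$. For the terms $A_j$ we use (3.9) in two ways.

- If $\lambda_j\ge\lambda$, the bound on $D^2A_j$ gives $|{\sf T}_zA_j|\lesssim r^{\alpha_0}s^2(\lambda_j/r)^\kappa$.
- If $\lambda_j<\lambda$, bounding $A_j$, $A_j(z)$ and $\lambda\,\partial_xA_j(z)$ separately gives $|{\sf T}_zA_j|\lesssim r^{\alpha_0}s^{2+\kappa}(\lambda_j/\lambda)^{\alpha_0}$.

The sum is $O(r^{\alpha_0}s^2)$, which suffices since $\gamma<2$. For $1/8\le s\le1/2$, use $|\Psi|+|V_z|\lesssim r^{\alpha_0}$ and the bound on $\partial_x(\Psi-V_z)(z)$. ▷

## 4 – The renormalized equation

### 4.1 – The equation at the base point

We keep $u$, $p$, $J_z$ and $V_z$ as in Section 3.2.

**10 – Proposition.** *For almost every $z$,*

$$\big(\partial_t-a(u(z))\partial_x^2\big)V_z(z)=H\big(z,u(z),\partial_xu(z)\big)-g(u(z))\,p(z)^2-\sum_{\tau\in\mathbb B_-}F_\tau(J_z)\,E\Pi_z\tau(z).$$

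*Proof –* Fix $z$ with $\Theta(z)<\infty$. Let ${\rm ev}(\tau)=\Pi_z^\times\tau(z)$, extended multiplicatively with ${\rm ev}(I_n\tau)=0$ for $\tau\notin\mathbb B_-$. A tree of positive homogeneity has a factor $X$, or a factor $I_n\tau$ with $\deg\tau>n$. So ${\rm ev}$ vanishes on such trees. The only conforming tree of homogeneity $0$ is $\mathbf 1$, and $F_{\mathbf 1}(J_z)=g(u)p^2$.

Form $W,U_n,B_n$ from $J_z$. With all functions evaluated at $z$,

$${\rm ev}(U_0,U_1,U_2,B_0,B_1)=\big(u,\ \partial_xu,\ \partial_x^2V_z,\ b,\ \partial_xb\big).$$

These series converge absolutely by Lemma 6. Applying ${\rm ev}$ to (2.4) and to Proposition 5 gives

$$\sum_{\tau\in\mathbb B_-}F_\tau(J_z)\,{\rm ev}(\tau)=f(u)\xi+g(u)(\partial_xu)^2+(a(u)-b)\,\partial_x^2V_z-g(u)p^2,$$

$$\sum_{\tau\in\mathbb B_-}F_\tau(J_z)\,{\rm ev}(\tau/\sigma)=F_\sigma(u,\partial_xu,b,\partial_xb)\qquad(\sigma\in\mathbb B_-).$$

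Multiply the second identity by $\ell(z,\sigma)$, sum over $\sigma$, and add the first. By (2.6),

$$\sum_{\tau\in\mathbb B_-}F_\tau(J_z)\,\Pi_z\tau(z)=H(z,u,\partial_xu)+(a(u)-b)\,\partial_x^2V_z-g(u)p^2 .$$

Finally, $L$ kills affine functions, so (2.5) gives $LY_z^\tau=\Pi_z\tau-E\Pi_z\tau$. ▷

### 4.2 – The a priori estimate

**11 – Proposition.** *There is $T(\Lambda)>0$ with the following property. Let $T\le T(\Lambda)$, and let each component of $u$ solve (1.1) on $(0,T]$ for its own model. If $\mathcal N(T)\le1$, then $\mathcal N(T)\le1/2$.*

*Proof –* Put $h=u-\Psi$, so that $h\in\mathscr S_T$ and $h(0)=u_0$. Subtracting Proposition 10 from (1.1) cancels $H$. For almost every $z$ we get

$$\big(\partial_t-a(u)\partial_x^2\big)h(z)=g(u)p^2+\sum_\tau F_\tau(J_z)E\Pi_z\tau(z)-\big(\partial_t-a(u(z))\partial_x^2\big)(\Psi-V_z)(z).$$

The first term on the right is $O(r^{2\eta-2})$ by (3.2). The second is $O(r^{-1})$ by (2.8) and (3.3). The third is $O(r^{\alpha_0-2})$ by Proposition 9. Thus the right side is $O(r^{\alpha-2})$.

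Since $|a(u)-a(u_0)|\lesssim T^{\eta/2}$, (L3) gives

$$\|D^2h\|_T\lesssim1+T^{\eta/2}\|D^2h\|_T,$$

so $\|D^2h\|_T\lesssim1$ for small $T$. Now write $u-u_0(x)-V_z=(h-u_0(x))+(\Psi-V_z)$. Lemma 2 and Proposition 9 give

$$\mathcal N(T)\lesssim\sup_{t\le T}\,r^{-\eta}\big(r^{3\eta/2}+r^{\alpha_0}\big)\lesssim T^{\eta/4}.$$

This is at most $1/2$ for small $T$. ▷

### 4.3 – Proof of Theorem 1

Take $T=T(\Lambda)$, decreased if necessary in terms of the fixed data.

**A truncated equation.** Fix one model. By Lemma 6, the sum in the definition of $p$ is bounded by a constant $C_{\sf M}$ that does not depend on $u$. For $u\in\mathscr S_T$, let $\bar u$ be the projection of $u$ on $[u_0-r^\eta,u_0+r^\eta]$. Let $\bar p$ be the projection of $\partial_xu$ on the interval $\{|\cdot|\le(1+C_{\sf M})r^{\eta-1}\}$. Define $\hat u$ by (L3) as the solution of

$$\big(\partial_t-a(u_0)\partial_x^2\big)\hat u=\big(a(\bar u)-a(u_0)\big)\partial_x^2u+H(z,\bar u,\bar p),\qquad\hat u(0)=u_0 .$$

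We have $(\bar u,b)\in\mathcal O$ and $|H(z,\bar u,\bar p)|\le C_{\sf M}'r^{\alpha-2}$. Since $|a(\bar u)-a(u_0)|\lesssim T^{\eta/2}$, it follows that

$$\|D^2\hat u\|_T\le\tfrac12\|D^2u\|_T+C_{\sf M}''.$$

So the map $u\mapsto\hat u$ preserves the set $\{u(0)=u_0,\ \|D^2u\|_T\le2C_{\sf M}''\}$. This set is convex, and it is compact and metrizable in the weak topology.

By (L1), weak convergence in this set implies locally uniform convergence of $u$ and $\partial_xu$ on $t>0$. Dominated convergence then shows that the map is weakly continuous. The Schauder–Tychonoff theorem gives a fixed point, which we call a *truncated solution*. By (3.2), it solves (1.1) on any interval $(0,T']$ for which $\mathcal N(T')\le1$.

**Continuity argument.** Take two models and $\rho$ as in Section 3.1. Let each component of $u=(u^1,u^2)$ be a solution or a truncated solution for its model. Let $T^*$ be the supremum of the $T'\le T$ such that $(u,b)\in\mathcal O$ on $[0,T']$ and $\mathcal N(T')\le1$.

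By (1.2) and Lemma 7, $T^*>0$ and both conditions hold at $T^*$. So both components solve (1.1) on $(0,T^*]$, and Proposition 11 gives $\mathcal N(T^*)\le1/2$. By (3.2), $(u,b)$ stays in the interior of $\mathcal O$ up to time $T^*$. Lemma 7 then forces $T^*=T$.

Hence truncated solutions solve (1.1) on all of $(0,T]$. The series in (1.1) converges absolutely because $(u,b)\in\mathcal O$. Finally, $|u-u_0|\le1$ in the norm of pairs implies

$$\|u^1-u^2\|_\infty\le\rho .$$

For equal models $\rho$ is arbitrary, which gives uniqueness. This proves (a) and (b).

**Convergence.** Let ${\sf M}$ be the limit of ${\sf M}^\varepsilon$. Put $\Lambda=\lceil\|{\sf M}\|\rceil+1$ and $t_0=T(\Lambda)$. The event $\|{\sf M}^\varepsilon\|\le\Lambda$ has probability tending to one. By (b), the family $u^\varepsilon$ is Cauchy in probability in $C([0,t_0]\times\mathbf T)$, so it converges. If $\sup_\varepsilon\|{\sf M}^\varepsilon\|$ is finite, take for $\Lambda$ the first integer above it. ▷

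## A – Appendix

*Proof of Lemma 6 –* Here constants in $\lesssim$ may depend on the model. Use the base point $0$ and set

$$y(\tau)=\sup_w\ \exp(-\|w\|\deg\tau)\,\big(\|Y_0^\tau\|_{L^q(Q_1(w))}+\|D^2Y_0^\tau\|_{L^q(Q_1(w))}\big),$$

$$\pi(\tau)=\sup_w\ \exp(-\|w\|\deg\tau)\,\|\Pi_0\tau\|_{L^q(Q_1(w))}.$$

By (2.7) with $z=0$ and $z'=w$, and by (2.8),

$$|Y_0^\tau(w)|+|E\Pi_0\tau(w)|\lesssim m^{e(\tau)}(1+\|w\|)^2.$$

Since $LY_0^\tau=\Pi_0\tau-E\Pi_0\tau$, (L2) gives

$$y(\tau)\le C_*\,\pi(\tau)+O(m^{e(\tau)}),$$

where $C_*$ depends only on $\alpha$, $\inf b$ and $\|b\|_{C^\alpha}$. We bound $\pi(\tau)$ in two cases.

- Suppose the root is idle, so that $\tau=I_2\tau'$. As $\ell$ vanishes on trees of the form $I_n\sigma$, we have $\Pi_0\tau=\partial_x^2Y_0^{\tau'}$. Hence $\pi(\tau)\le y(\tau')$.
- Otherwise, (2.6) and Lemma 3 write $\Pi_0\tau$ as a sum of polynomially many terms. Each is the product of $1$, $\xi$ or some $\ell(\cdot,\sigma)$ with a function $x^j\prod\partial_x^{n_i}Y_0^{\tau_i}$ in which $\sum n_i\le2$. So at most one factor is a second derivative, and (L1) bounds the other factors uniformly. The exponential weights are compatible because the degrees add up to at most $\deg\tau$, where $\xi$ counts for $\alpha_0$. Hence $\pi(\tau)\lesssim\max m^{e(\sigma)}\prod y(\tau_i)$, where the maximum is over the terms and $e(\sigma)$ is read as $0$ for the first term of (2.6).

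In the second case $e(\sigma)+\sum e(\tau_i)\le e(\tau)$, and each $\tau_i$ has fewer non-idle nodes than $\tau$. A chain of idle nodes costs only a factor $C_*$ per node. Induction on the number of non-idle nodes, which is at most $2N$, therefore gives

$$y(\tau)\lesssim m_2^{e(\tau)},\qquad m_2=\max(m,C_*).$$

To conclude, expand $Y_z^\tau$ at the base point $0$ by (2.7), and use (2.8) and (L1). The lemma follows with $m_1=4m_2$ and

$$\Theta=C_{\sf M}\sum_{\sigma\in\mathbb B_-}(2m_2)^{-e(\sigma)}|D^2Y_0^\sigma|. \qquad ▷$$
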